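\documentclass[11pt]{article}
\usepackage[margin=1in,letterpaper]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,booktabs}

\newtheorem{lem}{Lemma}
\newtheorem{thm}{Theorem}
\newcommand{\cut}{\operatorname{cut}}
\newcommand{\mrg}{\operatorname{merge}}
\newcommand{\cost}{\operatorname{cost}}
\newcommand{\poly}{\operatorname{poly}}

\begin{document}

\title{A Short Proof that Hybridization Number on Three Trees is EPT}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
The \textsc{Hybridization Number} problem asks for a phylogenetic network that
displays a given collection of rooted binary trees and has as few reticulations
as possible. Van Iersel, Kelk, Leki\'c, Whidden and Zeh proved that, for three
trees on $n$ leaves, an optimal network can be found in $O(c^k\poly(n))$ time,
where $k$ is its hybridization number and $c=1{,}609{,}891{,}840$. We give a
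short, self-contained proof of this theorem, with $c=9577$. We allow a taxon to
be missing from one of the three trees. The problem then amounts to reducing the
trees to a single taxon by two local moves, one of which is free. Moves on
different taxa commute, so a move that has been rejected once never has to be
reconsidered. As a result, an optimal network is determined by the answers to
$O(k)$ yes/no questions.
\end{abstract}

\section{Introduction}

Different genes sampled from the same species often yield different rooted
phylogenetic trees. One cause is reticulate evolution, such as hybridization or
horizontal gene transfer, in which a lineage inherits from more than one parent.
Such a history is modelled by a \emph{phylogenetic network}, a leaf-labelled
directed acyclic graph in which each gene tree can be embedded. The
\textsc{Hybridization Number} problem seeks the most parsimonious explanation of
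this kind. Given rooted binary trees on a common set of $n$ taxa, it asks for a
network that displays all of them and whose hybridization number~$k$ (for a
binary network, the number of nodes with two parents) is minimum.

The case of two trees is well understood. It is NP-hard~\cite{BS}, but it is
characterized by acyclic agreement forests~\cite{BGMS} and can be solved in
$O(3.18^k n)$ time~\cite{WBZ}. For more trees, the problem has a quadratic
kernel~\cite{IL} and is thus fixed-parameter tractable. A running time of the
form $O(c^k\poly(n))$, which places a problem in the class EPT~\cite{FGW}, is
harder to obtain, because the characterization by agreement forests breaks down.
Van Iersel, Kelk, Leki\'c, Whidden and Zeh~\cite{IKLWZ} obtained it for three
trees, with $c=1{,}609{,}891{,}840$. Their proof, to our knowledge the only one
so far, has four stages. It guesses an agreement forest with the help of
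generators and common chains. It shows by a potential argument that an optimal
network can be rewired into a ``tight'' one. It guesses the wiring of the forest
components and of certain invisible tree nodes, and recovers a signature of the
network from these guesses. Finally, it expands the signature into a network.

We prove the same theorem, with $c=9577$, without any of these stages. The idea
is to work with a slightly larger class of instances, in which every taxon
occurs in \emph{at least two} of the three trees. This class is closed under two
moves: \emph{cutting} a taxon, which costs one reticulation, and \emph{merging}
two sibling taxa, which is free. A look at the lowest inner node of an optimal
network shows that some move is always optimal. Branching on the next move would
be too slow, since the number of candidates grows with~$k$. Instead we take the
candidates one at a time and guess a single bit for each: is it optimal now?
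A move that is not optimal stays that way for as long as its taxa exist, so no
question is asked twice. A direct count shows that $72k$ questions suffice.

Several ingredients have precedents. Wu~\cite{Wu} builds networks from the
leaves upwards by reticulation and coalescence events, and the removal and
reattachment of a leaf below a reticulation is used for two trees in~\cite{IK}.
Our moves are related to cherry-picking sequences, which characterize the optimum
over temporal~\cite{HLS}, tree-child~\cite{LS} and orchard networks~\cite{BLS},
and also the unrestricted optimum if auxiliary leaves may be added~\cite{LS}. The
closest algorithms are the $O((8k)^k\poly(n))$-time algorithm for tree-child
networks~\cite{IJJMZ}, which rests on an $O(k)$ bound on the number of cherries
and prunes redundant branches as a heuristic, and the $O(5^k\poly(n))$-time
algorithm for temporal networks~\cite{BIJK}, which exploits the freedom to
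reorder picks. Remembering rejected moves is the \emph{sleep set} technique from
program verification~\cite{God}. The number three enters through the same fact
as in~\cite{IKLWZ}: if three trees are divided into two groups, one group has at
most one member. Our proof does not rely on any result from these papers.

Section~\ref{sec:prelim} fixes the terminology. Section~\ref{sec:moves} relates
moves to networks, and Section~\ref{sec:order} shows that moves can be reordered.
Section~\ref{sec:guess} gives the algorithm and its analysis. We close with some
remarks in Section~\ref{sec:concl} and work through an example in the appendix.

\section{Preliminaries}\label{sec:prelim}

By a \emph{tree} we mean a rooted tree, directed away from the root, whose root
has one child, whose other inner nodes have two children, and whose leaves are
labelled by distinct \emph{taxa}. We also allow the \emph{empty tree}, which has
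a root and no leaves. A \emph{cherry} is a pair of leaves with the same parent.
Every tree with at least two leaves has one. To \emph{delete} a leaf $x$ from $T$
is to remove it and suppress its parent, unless that parent is the root. The
result is denoted by $T-x$. Deletion affects cherries as follows.
\begin{itemize}
\item[(D)] Every cherry of $T$ that does not contain $x$ is a cherry of $T-x$.
  Apart from these, $T-x$ has at most one cherry, and it has none if $x$ is in no
  cherry of~$T$.
\end{itemize}

It is convenient to be liberal about networks. A \emph{network} is a directed
acyclic multigraph $N=(V,E)$ with a single source, the \emph{root}, in which some
of the non-root sinks are labelled by distinct taxa. Its \emph{hybridization
number} is $r(N)=|E|-|V|+1$. The network \emph{displays} a tree $T$ if it
contains a subdivision of $T$ that starts at the root of $N$ and respects the leaf
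labels. We call this subdivision an \emph{image} of $T$. (Starting at the root is
no restriction, as an image can be extended upwards.) An image of $T$ contains an
image of $T-x$, and it avoids the path that represents the edge entering~$x$
whenever we pass to that smaller image.

A network is \emph{binary} if it has no parallel edges, its root has one child,
its sinks are labelled and have one parent, and each remaining node is either a
\emph{split node} (one parent, two children) or a \emph{reticulation} (two
parents, one child). These are the usual binary phylogenetic networks. Any network
with at least one label can be made binary in polynomial time, as follows. Add a
new root above the old one, move each label to a new child of its sink, and
repeatedly remove unlabelled sinks. Refine every node of total degree more than
three into reticulations followed by split nodes. Then, while possible, suppress
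a node with in- and out-degree one or remove one of two parallel edges. No step
increases $r$ or loses a displayed tree. Hence the liberal definition does not
change the problem.

An \emph{instance} is a triple $I=(T_1,T_2,T_3)$ of trees such that each taxon
occurring in $I$ occurs in at least two of the trees. A taxon is \emph{full} if
it occurs in all three and \emph{partial} otherwise. Thus the inputs to
\textsc{Hybridization Number} are the instances in which all taxa are full. Since
there are only three trees,
\begin{equation}\label{eq:share}
  \text{any two taxa of an instance occur together in some tree.}
\end{equation}
A \emph{network for} $I$ is a network that is labelled by the taxa of $I$ and
displays $T_1$, $T_2$ and $T_3$. We write $h(I)$ for the least hybridization
number of such a network. Gluing the trees together at their roots and at equally
labelled leaves shows that $h(I)\le 2n$ if there are $n$ taxa. If there is only
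one taxon, then a single edge is a network for $I$, and $h(I)=0$.

\section{Cutting and merging taxa}\label{sec:moves}

The \emph{moves} in an instance $I$ are the following.
\begin{itemize}
\item If $x$ is full and $i\in\{1,2,3\}$, then $\cut(x,i)$ deletes $x$ from $T_i$
  and gives $x$ a new name in the other two trees.
\item If $x$ is partial, then $\cut(x)$ deletes $x$ from both trees that contain it.
\item If $\{x,y\}$ is a cherry of every tree that contains both $x$ and $y$, then
  $\mrg(x,y)$ replaces this cherry by a leaf with a new name $z$ in each such
  tree. In a tree that contains only one of $x$ and $y$, it renames that leaf
  to~$z$.
\end{itemize}
A cut has \emph{cost} $1$ and \emph{consumes} $x$. A merge has cost $0$ and
consumes $x$ and $y$. Names are never reused, so a consumed taxon does not come
back. Applying a move $\mu$ to $I$ gives another instance, denoted by $I\mu$.

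We first show that a move can be undone at the price of its cost.

\begin{lem}\label{lem:undo}
Let $\mu$ be a move in $I$. A network $N$ for $I\mu$ can be turned in polynomial
time into a network for $I$ with hybridization number $r(N)+\cost(\mu)$, given
images of the three trees in $N$, and the images can be updated along with it.
In particular, $h(I)\le \cost(\mu)+h(I\mu)$.
\end{lem}

\begin{proof}
If $\mu=\mrg(x,y)$, remove the label from the sink $z$ and give it two new
children $x$ and~$y$. This leaves $r$ unchanged. Extend each image that contains
$z$ to $x$, to $y$, or to both, as required.

Now let $\mu$ cut $x$. If $x$ is full, restore its old name in $N$. If $x$ is
partial, add a new node labelled~$x$. Let $T$ be a tree from which $\mu$ deleted
$x$. Then $T$ arises from $T-x$ by subdividing an edge $f$ and attaching $x$ to the
new node. Accordingly, subdivide an edge of the path that represents $f$ in the
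image of $T-x$, and add an edge from the new node to $x$. (If $T-x$ is empty, add
an edge from the root to $x$ instead.) This gives an image of $T$ and preserves
the other images. No cycle arises, because $x$ is a sink. Apart from
subdivisions, we have added one edge if $x$ is full, and one node and two edges
if $x$ is partial. In both cases $r$ grows by one.
\end{proof}

We call a move $\mu$ \emph{optimal} for $I$ if $h(I)=\cost(\mu)+h(I\mu)$. By
Lemma~\ref{lem:undo}, optimality follows as soon as
$h(I)\ge\cost(\mu)+h(I\mu)$.

\begin{lem}\label{lem:exists}
Every instance $I$ with at least two taxa has an optimal move.
\end{lem}

\begin{proof}
Take a binary network $N$ for $I$ with $r(N)=h(I)$, and fix images of the three
trees. Let $v$ be the last non-leaf node in a topological ordering of $N$. All
children of $v$ are leaves. Since $N$ has at least two leaves, $v$ is not the root.

Suppose that $v$ is a split node with children $x$ and $y$. Every tree that
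contains both $x$ and $y$ has them as a cherry, so $\mu=\mrg(x,y)$ is a move.
Removing $x$ and $y$ from $N$ and labelling $v$ by the new taxon gives a network
for $I\mu$. Hence $h(I\mu)\le h(I)$.

Suppose that $v$ is a reticulation with child $x$. Each of the three images uses
at most one of the two edges entering $v$, so one of these edges, $e$, is used by
at most one image. An image that uses $e$ contains $x$. We can therefore choose a
tree $T_i$ containing $x$ such that the images of the other two trees avoid $e$.
Removing $e$ from $N$ gives a network with hybridization number $h(I)-1$ that
displays $T_i-x$ and the other two trees. If $x$ is full, let $\mu=\cut(x,i)$ and
rename $x$ in this network. If $x$ is partial, let $\mu=\cut(x)$ and remove the
label~$x$. Either way we obtain a network for $I\mu$, so $h(I\mu)\le h(I)-1$.
\end{proof}

A merge of two full taxa is called \emph{trivial}, and all other moves are
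\emph{non-trivial}. Thus trivial merges correspond to cherries common to all
three trees. The next lemma is the familiar reduction rule for such cherries.

\begin{lem}\label{lem:trivial}
Every trivial merge is optimal.
\end{lem}

\begin{proof}
A trivial merge $\mu=\mrg(x,y)$ amounts to deleting $x$ from all three trees and
renaming~$y$. Any network for $I$ becomes a network for $I\mu$ if we remove the
label $x$ and rename $y$. Hence $h(I\mu)\le h(I)$.
\end{proof}

\section{Reordering moves}\label{sec:order}

The following lemma says that an optimal move cannot make a waiting non-optimal
move optimal.

\begin{lem}\label{lem:commute}
Let $\mu$ and $\nu$ be moves in $I$ that consume no common taxon. Then $\mu$ is a
move in $I\nu$. If $\nu$ is optimal for $I$ and $\mu$ is optimal for $I\nu$, then
$\mu$ is optimal for $I$.
\end{lem}

\begin{proof}
A move only deletes and renames leaves that it consumes. So $\nu$ does not change
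which trees contain the taxa of $\mu$, and by (D) it preserves any cherry that
they form. Hence $\mu$ is a move in $I\nu$, and by symmetry $\nu$ is a move in
$I\mu$. The two moves act on disjoint sets of leaves, so $I\nu\mu=I\mu\nu$ up to
the choice of new names. Under the stated assumptions, Lemma~\ref{lem:undo}
applied to $\nu$ in $I\mu$ gives
\[
  h(I)=\cost(\nu)+\cost(\mu)+h(I\mu\nu)\ \ge\ \cost(\mu)+h(I\mu). \qedhere
\]
\end{proof}

This allows us to ignore all taxa that are not in cherries. A move is \emph{at} a
pair $\{x,y\}$ if it cuts $x$, cuts $y$, or merges $x$ and $y$. A \emph{cherry
move} is a move at a cherry of one of the trees. By~\eqref{eq:share}, every merge
is a cherry move.

\begin{lem}\label{lem:cherry}
Every instance $I$ with at least two taxa has an optimal cherry move.
\end{lem}

\begin{proof}
We use induction on $h(I)$. Let $\nu$ be an optimal move, which exists by
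Lemma~\ref{lem:exists}. If $\nu$ is a cherry move, we are done. Otherwise $\nu$
cuts a taxon $x$ that is in no cherry, and $h(I\nu)=h(I)-1$. By~(D), each tree has
the same cherries in $I\nu$ as in $I$, so $I\nu$ and $I$ have the same cherry
moves. By~\eqref{eq:share}, some tree of $I$ has a cherry, so $I\nu$ still has at
least two taxa. By induction, some cherry move $\mu$ is optimal for $I\nu$. It does
not consume $x$, so it is optimal for $I$ by Lemma~\ref{lem:commute}.
\end{proof}

\section{Guessing the moves}\label{sec:guess}

Let $I_0$ be the input, in which all $n\ge1$ taxa are full. The following
procedure reduces $I_0$ with the help of a string of guessed bits. It maintains a
current instance $I$, initially $I_0$, and a set $R$ of \emph{rejected} moves,
initially empty. While $I$ has at least two taxa, it does the following.
\begin{enumerate}
\item If $I$ has a trivial merge, apply one.
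\item Otherwise, choose a cherry move $\mu\notin R$ and read the next bit. If the
  bit is $1$, apply $\mu$. If it is $0$, add $\mu$ to $R$.
\end{enumerate}
All choices are made by a fixed deterministic polynomial-time rule, for example
lexicographically. The run \emph{fails} if Step~2 finds no such move or no unread
bit.

For the analysis, consider the \emph{guided run}, in which Step~2 is supplied with
the bit $1$ exactly when $\mu$ is optimal for the current instance. We show first
that this run solves the problem, and then that it needs few bits.

\begin{lem}\label{lem:guided}
The guided run does not fail. It ends with a single taxon, having applied exactly
$h(I_0)$ cuts.
\end{lem}

\begin{proof}
Every move applied is optimal: in Step~1 by Lemma~\ref{lem:trivial}, and in Step~2
by definition. A move is not optimal when it enters $R$. By
Lemma~\ref{lem:commute}, it remains a non-optimal move until one of its taxa is
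consumed, and after that it is never a move again. So $R$ never contains an
optimal move for the current instance. By Lemma~\ref{lem:cherry}, Step~2 therefore
always finds a move.

The run terminates, because every move applied deletes a leaf from some tree and
each instance has only finitely many moves to reject. A move lowers the number of
taxa by at most one, so the final instance has one taxon and $h=0$. As all moves
applied are optimal, their costs sum to $h(I_0)$.
\end{proof}

\begin{lem}\label{lem:count}
Let $k=h(I_0)$. The guided run reads at most $72k$ bits, at most $2k$ of which
are~$1$.
\end{lem}

\begin{proof}
Consider the number of partial taxa, which is initially zero. A cut raises it by
at most one, and a trivial merge does not change it. A non-trivial merge lowers
it, because it either replaces a partial and a full taxon by a full taxon or
replaces two partial taxa by a single taxon. Since the run applies $k$ cuts, it
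applies at most $k$ non-trivial merges, and hence at most $2k$ non-trivial moves.
Each bit $1$ causes a non-trivial move to be applied, so there are at most $2k$
such bits.

Call a pair of taxa a \emph{conflict} if it is a cherry of some, but not all, of
the three current trees. The final instance has no cherries, so every conflict
that ever appears is ended by some move. That move must destroy or create the
pair as a cherry in some tree. In each tree, a move deletes a leaf, renames a
leaf, replaces a cherry by a leaf, or does nothing. In each case it destroys at
most one cherry and creates at most one. So a move ends at most six conflicts.
A trivial merge ends none: the only cherry it destroys is common to all three
trees, and every cherry it creates contains the new taxon. Hence at most
$6\cdot 2k=12k$ pairs are ever conflicts.

When Step~2 is executed there is no trivial merge, so every cherry is a conflict.
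Each bit read therefore concerns a non-trivial move at one of these $12k$ pairs.
No move is considered twice, since it is either put into $R$ or has its taxa
consumed. Finally, at most six non-trivial moves are ever possible at a given
pair: six cuts if both taxa are full, and otherwise at most four cuts and one
merge. This gives at most $72k$ bits.
\end{proof}

We do not know which moves are optimal, but we can now afford to try all possible
answers.

\begin{thm}\label{thm:main}
Given three rooted binary phylogenetic trees on the same $n$ taxa, a network that
displays them and has the minimum hybridization number $k$ can be constructed in
$O(9577^k\poly(n))$ time and polynomial space.
\end{thm}

\begin{proof}
For $j=0,1,2,\dots$, run the procedure on every bit string of length $72j$ with at
most $2j$ ones. Stop as soon as a run reaches a single taxon after applying at
most $j$ cuts. Starting from the one-edge network, undo the moves of this run in
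reverse order using Lemma~\ref{lem:undo}, and make the result binary.

The output is a network for $I_0$ with hybridization number at most $j$, so the
search cannot stop while $j<k$. It does stop for $j=k$, because by
Lemmas~\ref{lem:guided} and~\ref{lem:count} the bits of the guided run, padded
with zeros, form one of the strings tried. Thus the output is optimal.

A run applies at most $3n$ moves and reads at most $72j\le144n$ bits, so it takes
polynomial time. For $j=0$ there is one string. For $j\ge1$, the standard estimate
$\sum_{i\le m}\binom{M}{i}\le(eM/m)^m$ bounds the number of strings by
\[
  \sum_{i\le 2j}\binom{72j}{i}\ \le\ (36e)^{2j}\ <\ 9577^{\,j}.
\]
Summing over $j\le k$ gives the running time. The strings can be generated one at
a time, so polynomial space suffices.
\end{proof}

\section{Conclusions}\label{sec:concl}

Two difficulties in~\cite{IKLWZ} are long common chains and network nodes that are
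invisible in the agreement forest. Neither needs separate treatment here. Trivial
merges use no bits and end no conflicts, so it does not matter how many of them
there are. Invisible nodes appear by themselves when the moves are undone. We have
favoured a short count over a small constant, and have not tried to optimize the
bound in Lemma~\ref{lem:count}.

The restriction to three trees is used in~\eqref{eq:share} and in the reticulation
case of Lemma~\ref{lem:exists}. With four trees, a reticulation may send two trees
each way, so one would also need a move that divides a taxon into two taxa, each
occurring in two trees. Two taxa with no tree in common could then be merged
although no cherry points to them. There may be quadratically many such merges,
and our count does not cover them. The question from~\cite{IKLWZ} of whether the
problem is EPT for four or more trees is thus not settled by this argument.

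\appendix

\section{An example of a guided run}

Let $I_0$ consist of the three different trees on $\{a,b,c\}$. A binary network
with one reticulation displays at most two of them, so $h(I_0)\ge2$. The table
shows a guided run for one possible order of the questions. Each row gives the
instance after the move has been applied or rejected.

\begin{center}
\begin{tabular}{lclll}
\toprule
Move & Bit & $T_1$ & $T_2$ & $T_3$\\
\midrule
(start)       &   & $((a,b),c)$ & $((a,c),b)$  & $((b,c),a)$\\
$\cut(a,1)$   & 1 & $(b,c)$     & $((a',c),b)$ & $((b,c),a')$\\
$\cut(c,1)$   & 0 & $(b,c)$     & $((a',c),b)$ & $((b,c),a')$\\
$\cut(b,2)$   & 1 & $(b',c)$    & $(a',c)$     & $((b',c),a')$\\
$\mrg(b',c)$  & 1 & $z$         & $(a',z)$     & $(z,a')$\\
$\mrg(a',z)$  & 1 & $y$         & $y$          & $y$\\
\bottomrule
\end{tabular}
\end{center}

\paragraph{Lemma~\ref{lem:guided}: Rejecting a move.}
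The move $\cut(c,1)$ is not optimal, since it would use a second cut and still
leave $T_2$ and $T_3$ in disagreement. It remains a cherry move after $\cut(b,2)$,
but it is in $R$ and is not considered again.

\paragraph{Lemma~\ref{lem:undo}: Building the network.}
We start with the edge $\rho y$, where $\rho$ is the root. Undoing the two merges
adds the edges $ya'$, $yz$, $zb'$ and $zc$. Undoing $\cut(b,2)$ restores the name
$b$, subdivides $\rho y$ by a node $u$ and adds the edge $ub$. Undoing $\cut(a,1)$
restores the name $a$, subdivides $zb$ by a node $v$ and adds the edge $va$. The
result has nine edges and eight nodes and displays all three trees, so
$h(I_0)=2$.

\end{document}
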